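\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kdual}{\mathrm{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcI}{\mathcal{I}}
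\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}

\begin{document}

\title{Shifted and coshifted modules by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Pressland and Sauter on special tilting and cotilting modules for algebras with positive dominant dimension. Their characterisation of minimal Auslander--Gorenstein algebras becomes a single chain of equivalences concerning an injective map between finite sets. Their theorem on intermediate extensions follows from a statement about an arbitrary module with a chosen direct summand, whose proof needs neither tilting theory nor extension groups.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{PS}, Pressland and Sauter studied two families of modules over a finite-dimensional algebra $\Gamma$, extending work of Crawley-Boevey and Sauter \cite{CBS} on Auslander algebras. Their principal results are the three theorems stated below. In this paper we reprove all three, using nothing beyond the Krull--Schmidt theorem, the Yoneda lemma and elementary properties of resolutions.

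To describe the modules, let $\Pi$ be a maximal projective-injective summand of $\Gamma$, and let $0\leq k\leq\domdim\Gamma$. The \emph{shifted module} $T_k$ and the \emph{coshifted module} $C^k$ are the basic modules with
\[\add T_k=\add(\Pi\oplus\Omega^{-k}\Gamma),\qquad \add C^k=\add(\Pi\oplus\Omega^k\kdual\Gamma).\]
We write $B_k=\End_\Gamma(T_k)^{\op}$ and $B^k=\End_\Gamma(C^k)^{\op}$. The modules $T_k$ also occur in earlier work of Chen and Xi \cite{CX}.

The paper is arranged as follows. In Section~\ref{s:shift} we regard $\Omega^{-1}$ as a partially defined bijection $\sigma$ on a set of indecomposable modules. Both families are then obtained by applying powers of $\sigma$ to two finite sets of the same size. In Section~\ref{s:AG} we deduce that
\[T_m\cong C^n\iff\idim\Gamma\leq m+n\leq\domdim\Gamma,\]
from which the first theorem can be read off.

\begin{thm*}[{\cite[Thm.~3.2]{PS}}; Theorem~\ref{t:AG}]
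Suppose that $\Gamma$ is not selfinjective and that $\domdim\Gamma=d+1$. Then these conditions are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is minimal $d$-Auslander--Gorenstein,
\item[(ii)] $T_k\cong C^{d+1-k}$ whenever $0\leq k\leq d+1$,
\item[(iii)] $T_m\cong C^n$ for some $m$ and $n$.
\end{itemize}
If they hold, then $\Gamma$ is a $d$-Auslander algebra exactly when its global dimension is finite.
\end{thm*}

The case $d=1$ was found independently by Nguyen, Reiten, Todorov and Zhu \cite{NRTZ}, and relative versions are due to Adachi and Tsukamoto \cite{AT} and to Cruz and Psaroudakis \cite{CP}. The idea of counting indecomposable summands is already in \cite{PS}, and Chan, Iyama and Marczinzik \cite[Prop.~2.2]{CIM} use cosyzygies to match projectives with injectives over a larger class of algebras. Our simplification is to make $\sigma$ the basic object. There are then no resolutions to modify or splice, the two directions are proved at once, and no structure theorem for tilting modules is needed.

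The other two theorems concern a \emph{Morita--Tachikawa triple} $(A,E,\Gamma)$, meaning that $E$ is a generator-cogenerator over an algebra $A$ and $\Gamma=\End_A(E)^{\op}$. We take all three objects to be basic. Section~\ref{s:homotopy} recalls the associated recollements and proves the following.

\begin{thm*}[{\cite[Thm.~4.4]{PS}}; Theorem~\ref{t:homotopy}]
For a Morita--Tachikawa triple $(A,E,\Gamma)$ and $0\leq k\leq\domdim\Gamma$, we have
\[B_k\cong\End_{\Kb(A)}(E_k)^{\op},\qquad B^k\cong\End_{\Kb(A)}(E^k)^{\op},\]
where $E_k$ and $E^k$ are the complexes of Section~\ref{s:homotopy}.
\end{thm*}

Here we keep the argument of \cite{PS}, but dispense with its use of derived categories and Rickard's theorem.

Each of $B_k$ and $B^k$ has $A$ as an idempotent subalgebra, and hence comes with an intermediate extension functor, $c_k$ or $c^k$ respectively, defined on $A$-modules. These functors are the subject of Section~\ref{s:intext}.

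\begin{thm*}[{\cite[Thms.~6.3, 6.5]{PS}}; Theorem~\ref{t:intext}]
For a Morita--Tachikawa triple $(A,E,\Gamma)$ and $0<k<\domdim\Gamma$, we have
\[c_k(E)\cong\kdual T_k,\qquad c^k(E)\cong\kdual C^k.\]
\end{thm*}

The proof in \cite{PS} combines Miyashita's tilting theorem, a criterion in terms of extension groups \cite[Prop.~6.2]{PS}, and a verification of that criterion. A later proof for $k=1$, under weaker hypotheses on $E$, passes through homotopy categories \cite[Thm.~2.12]{PS2}. We show that tilting plays no part. For \emph{any} module $M$ with a summand $U$, the dual $\kdual M$ is the intermediate extension of $\kdual U$ if and only if $M$ is generated and cogenerated by $U$. The proof consists of calculating one kernel and one image. It also shows that the range $0<k<\domdim\Gamma$ is optimal unless $\Gamma$ is selfinjective.

All algebras are finite-dimensional over a field $\K$, modules are finite-dimensional left modules, and $\kdual=\Hom_\K(-,\K)$. Syzygies and cosyzygies are taken in minimal resolutions. Indices are integers, but $\domdim\Gamma$ may be infinite. Numbered references to \cite{CIM,PS,PS2} are to the arXiv versions.

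\section{Shifting as a partial bijection}
\label{s:shift}

Fix an algebra $\Gamma$. The notions in this section and the next are Morita invariant, so we may assume that $\Gamma$ is basic. Recall that $\domdim\Gamma\geq k$ means that the first $k$ terms of the minimal injective resolution of $\Gamma$ lie in $\add\Pi$.

For a module $U$, we denote by $\gen(U)$ and $\cogen(U)$ the classes of quotients and of submodules, respectively, of modules in $\add U$. Thus $X\in\gen(\Pi)$ if and only if the projective cover of $X$ lies in $\add\Pi$, and $X\in\cogen(\Pi)$ if and only if its injective hull does.

Let $\mcS$ be the set of isomorphism classes of indecomposable $\Gamma$-modules not in $\add\Pi$, and let $\mcP,\mcI\subseteq\mcS$ consist of the projectives and the injectives respectively. There are as many indecomposable projectives as indecomposable injectives, so
\begin{equation}
\label{e:count}
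|\mcP|=|\mcI|<\infty.
\end{equation}
The following lemma is classical, going back to Heller \cite{He} for selfinjective algebras; compare \cite[Lem.~2.2]{AT}.

\begin{lem}
\label{l:heller}
Taking cosyzygies gives a bijection
\[\sigma\colon\mcS\cap\cogen(\Pi)\to\mcS\cap\gen(\Pi),\]
whose inverse is given by taking syzygies.
\end{lem}

\begin{proof}
Let $X\in\mcS$ have injective hull $Q\in\add\Pi$, and put $Y=Q/X$. Since $X$ is not a summand of $Q$, the module $Y$ is not projective. Suppose $Y=Y_1\oplus Y_2$, and let $Q_i$ be the projective cover of $Y_i$. As $Q$ is projective, we can write $Q=Q_0\oplus Q_1\oplus Q_2$ in such a way that $X=Q_0\oplus\Omega Y_1\oplus\Omega Y_2$. Since $X\in\mcS$, we have $Q_0=0$ and, say, $\Omega Y_2=0$. Then $Q_2\cap X=0$, so $Q_2=0$ because $X$ is essential in $Q$. Hence $Y\in\mcS\cap\gen(\Pi)$ and $\Omega Y\cong X$. The dual argument deals with the other composition.
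\end{proof}

We view $\sigma$ and its powers $\sigma^k$, for $k\in\mathbb{Z}$, as partially defined bijections of $\mcS$. (Ringel and Zhang \cite{RZ} organise modules in a similar way, using approximations by projectives.) For $k\geq0$, the map $\sigma^k$ is defined at $X$ exactly when the first $k$ terms of the minimal injective resolution of $X$ lie in $\add\Pi$, and then $\sigma^kX=\Omega^{-k}X$. In particular,
\begin{equation}
\label{e:domdim}
\domdim\Gamma\geq k\iff\text{$\sigma^k$ is defined on all of $\mcP$}.
\end{equation}
Dually, $\domdim\Gamma^{\op}\geq k$ if and only if $\sigma^{-k}$ is defined on all of $\mcI$. These two conditions are equivalent by a theorem of M\"uller \cite[Thm.~4]{Mu}, whose proof is included in Proposition~\ref{p:special}.

\begin{dfn}
\label{d:shift}
For $0\leq k\leq\domdim\Gamma$, we put
\[T_k=\Pi\oplus\bigoplus_{X\in\sigma^k\mcP}X,\qquad C^k=\Pi\oplus\bigoplus_{X\in\sigma^{-k}\mcI}X.\]
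\end{dfn}

These are the modules from the introduction. In \cite{PS} they are specified by a tilting property, and we end this section by checking that the two definitions agree. A module $T$ is \emph{$\Pi$-special $k$-tilting} if $\Pi\in\add T$, $\pdim T\leq k$, $\Ext^i_\Gamma(T,T)=0$ for $i>0$, and there is an exact sequence
\begin{equation}
\label{e:special}
0\to\Gamma\to\Pi_0\to\cdots\to\Pi_{k-1}\to Z\to0
\end{equation}
with $\Pi_j\in\add\Pi$ and $Z\in\add T$. The \emph{$\Pi$-special $k$-cotilting} modules are the duals of such modules over $\Gamma^{\op}$. None of these properties is used in the later sections.

\begin{pro}[{\cite[Thm.~4]{Mu}, \cite[Prop.~2.4]{PS}}]
\label{p:special}
We have $\domdim\Gamma^{\op}=\domdim\Gamma$. For $0\leq k\leq\domdim\Gamma$, the module $T_k$ is the only basic $\Pi$-special $k$-tilting module up to isomorphism, and $C^k$ is the only basic $\Pi$-special $k$-cotilting module.
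\end{pro}

\begin{proof}
The case $k=0$ is clear, so let $1\leq k\leq\domdim\Gamma$. The minimal injective resolution of $\Gamma$ gives a sequence \eqref{e:special} with $Z=\Omega^{-k}\Gamma$, and $T_k=\Pi\oplus Z$. Thus $\pdim T_k\leq k$, and $\Ext^i_\Gamma(T_k,Z)\cong\Ext^{i+k}_\Gamma(T_k,\Gamma)=0$ for $i>0$. So $T_k$ is $\Pi$-special $k$-tilting.

We claim that $\sigma^{-k}$ is defined at any $X\in\mcS$ such that $\Ext^i_\Gamma(Z,X)=0$ for all $i>0$ (cf.\ \cite[Prop.~5.3]{PS}). Indeed, if $Y=\sigma^{-j}X$ is defined for some $0\leq j<k$, then
\[\Ext^1_\Gamma(\Omega^{-1}\Gamma,Y)\cong\Ext^k_\Gamma(Z,Y)\cong\Ext^{k-j}_\Gamma(Z,X)=0.\]
So every map $\Gamma\to Y$ extends to $\Pi_0$, whence $Y\in\gen(\Pi)$ and $\sigma^{-1}Y$ is defined.

Applying the claim to $X\in\mcI$ gives $\domdim\Gamma^{\op}\geq k$, and by symmetry the two dominant dimensions are equal. Next, let $T$ be $\Pi$-special $k$-tilting. Its defining sequence begins an injective resolution of $\Gamma$, so $Z\in\add T$ and hence $T_k\in\add T$. The claim applies to every summand $X\in\mcS$ of $T$, and $\sigma^{-k}X$ is projective because $\pdim X\leq k$. Thus $X\in\sigma^k\mcP$, and $\add T=\add T_k$. The statement about $C^k$ follows by passing to $\Gamma^{\op}$.
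\end{proof}

\section{Minimal Auslander--Gorenstein algebras}
\label{s:AG}

Following Iyama and Solberg \cite{IS}, we call $\Gamma$ \emph{minimal $d$-Auslander--Gorenstein} if $\idim\Gamma\leq d+1\leq\domdim\Gamma$. It is a \emph{$d$-Auslander algebra} if $\gldim\Gamma\leq d+1\leq\domdim\Gamma$.

\begin{pro}
\label{p:coincide}
For any $\Gamma$ and any $0\leq m,n\leq\domdim\Gamma$, we have $T_m\cong C^n$ if and only if $\idim\Gamma\leq m+n\leq\domdim\Gamma$.
\end{pro}

\begin{proof}
We agree that a condition on $\sigma^{m+n}\mcP$ includes the requirement that $\sigma^{m+n}$ is defined on all of $\mcP$. Then
\begin{align*}
T_m\cong C^n&\iff\sigma^m\mcP=\sigma^{-n}\mcI\\
&\iff\sigma^{m+n}\mcP=\mcI\\
&\iff\sigma^{m+n}\mcP\subseteq\mcI\\
&\iff\idim\Gamma\leq m+n\leq\domdim\Gamma.
\end{align*}
The first step is the Krull--Schmidt theorem, and the second holds since $\sigma^n$ and $\sigma^{-n}$ are mutually inverse. The third follows from \eqref{e:count}, as $\sigma^{m+n}$ is injective. The last is \eqref{e:domdim}, together with the fact that $\Omega^{-(m+n)}P$ is injective if and only if $\idim P\leq m+n$.
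\end{proof}

\begin{thm}
\label{t:AG}
Suppose $\domdim\Gamma=d+1<\infty$. Then these conditions are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is minimal $d$-Auslander--Gorenstein,
\item[(ii)] $T_k\cong C^{d+1-k}$ whenever $0\leq k\leq d+1$,
\item[(iii)] $T_m\cong C^n$ for some $0\leq m,n\leq d+1$.
\end{itemize}
If they hold, then $\Gamma$ is a $d$-Auslander algebra exactly when $\gldim\Gamma<\infty$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:coincide}, each of the three conditions says that $\idim\Gamma\leq d+1$. Suppose this holds and that $g=\gldim\Gamma$ is finite. Choose $X$ with $\Ext^g_\Gamma(X,-)\neq0$. This functor is right exact, so it does not vanish on $\Gamma$, and therefore $g\leq\idim\Gamma\leq d+1$. Conversely, a $d$-Auslander algebra has finite global dimension by definition.
\end{proof}

\section{Idempotents and homotopy categories}
\label{s:homotopy}

\subsection{Intermediate extension}
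Let $e$ be an idempotent of an algebra $B$. The functor $X\mapsto eX$, from $B$-modules to $eBe$-modules, is part of a recollement. Its left and right adjoints are connected by the canonical map
\[\zeta_N\colon Be\otimes_{eBe}N\to\Hom_{eBe}(eB,N),\qquad b\otimes x\mapsto(b'\mapsto(b'b)x),\]
and the \emph{intermediate extension} $c(N)$ of an $eBe$-module $N$ is by definition the image of $\zeta_N$ \cite{Ku}.

Now fix a Morita--Tachikawa triple $(A,E,\Gamma)$. By the Yoneda lemma, $F=\Hom_A(E,-)$ restricts to an equivalence from $\add E$ to the category of projective $\Gamma$-modules. The basic $\Gamma$-module $\kdual E$ is projective, being isomorphic to $F(\kdual A)$, and injective, being dual to the projective right $\Gamma$-module $\Hom_A(A,E)$. Embedding $E$ in an injective $A$-module shows that $\Gamma\in\cogen(\kdual E)$, so every projective-injective lies in $\add\kdual E$. We may therefore identify
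\begin{equation}
\label{e:MT}
\Pi=\kdual E=F(\kdual A),\qquad\End_\Gamma(\Pi)^{\op}=A,\qquad\kdual\Pi=E.
\end{equation}
Projection onto $\Pi$ defines idempotents $e_k\in B_k$ and $e^k\in B^k$, with $e_kB_ke_k=A=e^kB^ke^k$. The functors $c_k$ and $c^k$ are the corresponding intermediate extensions.

\subsection{Complexes}
Let $\Kb(A)$ be the homotopy category of bounded complexes of $A$-modules. For $k\geq1$, truncate minimal injective and projective resolutions of $E$ to form
\begin{align*}
E_k&=(E\to Q_0\to\cdots\to Q_{k-1})\oplus\kdual A[-k],\\
E^k&=(P_{k-1}\to\cdots\to P_0\to E)\oplus A[k],
\end{align*}
with $E$ in degree $0$. We put $E_0=E^0=E$. (For $k=0$, the displayed formulae would repeat summands of $E$, and so give the right algebra only up to Morita equivalence.)

\begin{thm}
\label{t:homotopy}
For $0\leq k\leq\domdim\Gamma$, there are isomorphisms
\[B_k\cong\End_{\Kb(A)}(E_k)^{\op},\qquad B^k\cong\End_{\Kb(A)}(E^k)^{\op},\]
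taking $e_k$ and $e^k$ to the projections onto $\kdual A[-k]$ and $A[k]$ respectively.
\end{thm}

\begin{proof}
The case $k=0$ is immediate from \eqref{e:MT}. For $k\geq1$, let $R=(\Gamma\to\Pi_0\to\cdots\to\Pi_{k-1})$ be the start of the minimal injective resolution of $\Gamma$. By \eqref{e:MT}, $R$ is the image under $F$ of a complex $E\to Q_0\to\cdots\to Q_{k-1}$ with each $Q_j$ injective.

This complex begins an injective resolution of $E$, since it is recovered from $R$ by the exact functor $\Hom_\Gamma(FA,-)$. The resolution is minimal: if $U\subseteq Q_j$ meets the image of the incoming differential trivially, then so does $FU\subseteq\Pi_j$, whence $FU=0$ and $U=0$. Thus $FE_k\cong R\oplus\Pi[-k]$, which up to shift is a projective resolution of $\Omega^{-k}\Gamma\oplus\Pi=T_k$. The first isomorphism follows, because $F$ is fully faithful on $\add E$, and homotopy classes of maps between projective resolutions are the same as maps between the modules resolved. The second is obtained by applying the first to $(A^{\op},\kdual E,\Gamma^{\op})$ and dualising.
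\end{proof}

\section{Dual modules as intermediate extensions}
\label{s:intext}

The next proposition makes no assumption on $\Gamma$, $M$ or $U$. Its ingredients are familiar: see \cite{Ku} and \cite[Prop.~4.11]{FP} for the image of an intermediate extension functor, and \cite[\S2]{MS} for the use of evaluation maps to detect generation and cogeneration. The point is that, for the module $\kdual M$, the two kinds of condition coincide.

\begin{pro}
\label{p:key}
Let $M$ be a $\Gamma$-module with a direct summand $U$, let $e\in B=\End_\Gamma(M)^{\op}$ be the projection onto $U$, and let $c$ be the associated intermediate extension. Then
\[\kdual M\cong c(\kdual U)\iff M\in\gen(U)\cap\cogen(U).\]
\end{pro}

\begin{proof}
The module $M$ is a right $B$-module with $Me=U$. Hence $X=\kdual M$ is a left $B$-module via $(b\varphi)(m)=\varphi(mb)$, and $eX=\kdual U$. The map $\zeta_{eX}$ factors as
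\[Be\otimes_{eBe}eX\xrightarrow{\ \alpha\ }X\xrightarrow{\ \beta\ }\Hom_{eBe}(eB,eX),\]
where $\alpha(b\otimes\varphi)=b\varphi$ and $\beta(\varphi)(b)=b\varphi$.

The kernel of $\beta$ consists of the linear forms vanishing on $MeB$, which is the sum of the images of all maps $U\to M$. So $\beta$ is injective if and only if $M\in\gen(U)$.

The image $BeX$ of $\alpha$ has annihilator $\{m\in M:mBe=0\}$, which is the intersection of the kernels of all maps $M\to U$. So $\alpha$ is surjective if and only if $M\in\cogen(U)$.

If both conditions hold, then $\beta$ identifies $X$ with the image $c(\kdual U)$ of $\beta\alpha$. Conversely, suppose $X\cong c(\kdual U)$. Then $X$ is a quotient of $Be\otimes_{eBe}\kdual U$, so $BeX=X$ and $\alpha$ is surjective. Also $X$ embeds in $\Hom_{eBe}(eB,\kdual U)$, in which no non-zero element is killed by $eB$, so $\beta$ is injective.
\end{proof}

\begin{thm}
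\label{t:intext}
Let $(A,E,\Gamma)$ be a Morita--Tachikawa triple. If $0<k<\domdim\Gamma$, then
\[c_k(E)\cong\kdual T_k,\qquad c^k(E)\cong\kdual C^k.\]
Unless $\Gamma$ is selfinjective, both statements fail for $k=0$ and for $k=\domdim\Gamma<\infty$.
\end{thm}

\begin{proof}
If $0<k<\domdim\Gamma$, then both $\sigma^{-1}$ and $\sigma$ are defined on $\sigma^k\mcP$, which says that $T_k\in\gen(\Pi)\cap\cogen(\Pi)$. Now apply Proposition~\ref{p:key}, recalling that $\kdual\Pi=E$.

If $\Gamma$ is not selfinjective then $T_0=\Gamma\notin\gen(\Pi)$, while for $k=\domdim\Gamma$ we have $T_k\notin\cogen(\Pi)$ by \eqref{e:domdim}. So Proposition~\ref{p:key} also gives the last assertion. For $C^k$, replace $\mcP$ by $\mcI$ and $\sigma$ by $\sigma^{-1}$, and interchange $\gen$ and $\cogen$.
\end{proof}

The proof of this theorem in \cite{PS} goes through a further property of $\kdual T_k$ and $\kdual C^k$, which forms part of the statements of \cite[Thms.~6.3, 6.5]{PS}. We have not needed it, but we prove it for completeness, by the same dimension shift as in \cite{PS}. For $P$ projective, $\gen_{j-1}(P)$ denotes the class of modules having a projective resolution whose first $j$ terms lie in $\add P$. The class $\cogen^{j-1}(I)$, for $I$ injective, is defined dually.

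\begin{pro}
\label{p:higher}
Let $m,n\geq0$ with $m+n\leq\domdim\Gamma$. Let $M$ be either $T_m$ or $C^n$, and let $e\in B=\End_\Gamma(M)^{\op}$ be the projection onto $\Pi$. Then
\[\kdual M\in\gen_{n-1}(Be)\cap\cogen^{m-1}(\kdual(eB)).\]
\end{pro}

\begin{proof}
In either case, $\sigma^{-m}$ and $\sigma^n$ are defined on the summands of $M$ lying in $\mcS$, so $M\in\gen_{m-1}(\Pi)\cap\cogen^{n-1}(\Pi)$. For $1\leq i\leq m$ we have $\pdim\Omega^{-i}\Gamma\leq m$, and hence
\[\Ext^1_\Gamma(\Omega^{-i}\Gamma,M)\cong\Ext^{m+1}_\Gamma(\Omega^{-i}\Gamma,\Omega^mM)=0.\]
Thus the start $0\to\Gamma\to\Pi_0\to\cdots\to\Pi_{m-1}$ of the minimal injective resolution of $\Gamma$ stays exact under $\kdual\Hom_\Gamma(-,M)$. This functor sends $\Gamma$ to $\kdual M$ and $\Pi$ to $\kdual(eB)$, so $\kdual M\in\cogen^{m-1}(\kdual(eB))$.

Dually, $\Ext^1_\Gamma(M,\Omega^i\kdual\Gamma)=0$ for $1\leq i\leq n$, so we may apply $\Hom_\Gamma(M,-)$ to the first $n$ terms of the minimal projective resolution of $\kdual\Gamma$. This functor sends $\kdual\Gamma$ to $\kdual M$ and $\Pi$ to $Be$, so $\kdual M\in\gen_{n-1}(Be)$.
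\end{proof}

\begin{rem}
When $\domdim\Gamma=d+1$, taking $m+n=d+1$ gives
\begin{align*}
\kdual T_k&\in\gen_{d-k}(B_ke_k)\cap\cogen^{k-1}(\kdual(e_kB_k)),\\
\kdual C^k&\in\gen_{k-1}(B^ke^k)\cap\cogen^{d-k}(\kdual(e^kB^k))
\end{align*}
for $0\leq k\leq d+1$. The first line is as in \cite[Thm.~6.3]{PS}. In the arXiv version of \cite[Thm.~6.5]{PS}, the two indices in the second line appear the other way round. This is a misprint, since for $k=0$ it would say that $B^0e^0$ generates $\kdual C^0\cong B^0$, forcing $\Gamma$ to be selfinjective.
\end{rem}

\section{An example}

\begin{exa}
We revisit \cite[Ex.~7.1]{PS}, in which $\Gamma$ is the path algebra of $1\to2\to3\to4\to5$ modulo the paths of length $3$. Write $[i,j]$ for the uniserial module with top $i$ and socle $j$. Then $\Pi=[1,3]\oplus[2,4]\oplus[3,5]$, and $\sigma$ arranges the nine elements of $\mcS$ into three chains
\[[4,5]\mapsto[3,3]\mapsto[1,2],\quad[5,5]\mapsto[3,4]\mapsto[2,2],\quad[4,4]\mapsto[2,3]\mapsto[1,1].\]
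Here $\mcP=\{[4,5],[5,5]\}$ and $\mcI=\{[1,2],[1,1]\}$. We read off that $\domdim\Gamma=2$ and
\[T_1=\Pi\oplus[3,3]\oplus[3,4],\qquad C^1=\Pi\oplus[3,3]\oplus[2,3].\]
The second chain starts in $\mcP$ but does not end in $\mcI$, so no shifted module is coshifted. On the other hand, $[3,3]$, $[3,4]$ and $[2,3]$ all lie in the interior of their chains, which is all that Proposition~\ref{p:key} needs in order to give $c_1(E)\cong\kdual T_1$ and $c^1(E)\cong\kdual C^1$.
\end{exa}

\end{document}
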